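\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\cac}{\mathcal C}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\1}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smooth densities for fractional delay equations]{Smooth densities for fractional delay equations without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delay equation, Young integration, fractional Brownian motion, smooth density, non-stationary phase.}
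\subjclass[2020]{60H10, 60G22, 34K50}

\begin{abstract}
We give a short proof of the theorem of Le\'on and Tindel that an elliptic delay equation with smooth coefficient, driven by a fractional Brownian motion, has a $\cac^\infty$-density at positive times. We condition on all of the noise except one Gaussian vector, which acts only on a short final time interval, and integrate by parts in $\R^d$. Neither Malliavin calculus nor moment estimates for linearized equations are needed. The proof covers every Hurst parameter $H>1/2$ and every finite delay measure.
\end{abstract}

\maketitle

\section{Introduction}

The laws of solutions to differential equations driven by a fractional Brownian motion (fBm) with Hurst parameter $H>1/2$ are usually studied by combining Young integration with Malliavin calculus. This gives the existence \cite{NS} and the smoothness \cite{BH,HN} of densities for ordinary equations, and the same route has been followed for heat \cite{DT} and Volterra \cite{BMN} equations. Its delicate point is the integrability of the derivatives of the solution. These solve linear equations, whose pathwise bounds are exponential in a power of the H\"older norm of the noise. The purpose of this article is to show that, for elliptic delay equations, this question can be avoided altogether.

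The equation we have in mind is
\begin{equation}\label{eq:main}
y_s=\xi_0+\int_0^s\si\big((Ly)_r\big)\,dB_r,\quad s\in[0,T],
\qquad y=\xi\ \text{ on }[-h,0].
\end{equation}
Here $B$ is a $d$-dimensional fBm, the integral is a Young integral, $\si$ maps $\R^n$ into $\R^{n\times d}$, the initial path $\xi$ is deterministic, and
\[
(Ly)_r=\int_{-h}^0y_{r+\theta}\,\nu(d\theta)
\]
for a finite measure $\nu$ on $[-h,0]$.

For a scalar equation with one discrete delay, a smooth density was obtained by Ferrante and Rovira \cite{FR}, and lower bounds are given in \cite{BR}. The weighted delay \eqref{eq:main} was treated by Le\'on and Tindel \cite{LT}, whose statements we quote from the arXiv version of December 2009. We prove their main theorem in the following form. We write $\cac_b^j$ for the $j$ times differentiable functions which are bounded together with their derivatives up to order $j$, and $\cac_b^\infty=\bigcap_j\cac_b^j$.

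\begin{theorem}\label{thm:main}
Let $H\in(1/2,1)$, let $\xi$ be H\"older continuous of order $\ga>1/2$, and let $\nu$ be a finite measure on $[-h,0]$. Suppose that $\si\in\cac_b^4$ and that, for some $\al>0$,
\begin{equation}\label{eq:ell}
\si(q)\si(q)^*\ge\al^2\,\id_{\R^n},\qquad q\in\R^n.
\end{equation}
Then, for any $\ka\in(1/2,H)$, equation \eqref{eq:main} has a unique solution which is $\ka$-H\"older on $[0,T]$, and the following holds for every $t\in(0,T]$.
\begin{itemize}
\item[(i)] The law of $y_t$ has a density with respect to Lebesgue measure on $\R^n$.
\item[(ii)] If $\si\in\cac_b^{m+2}$ for an integer $m\ge2$, then for every $\beta<m-1$,
\[
E\big[e^{i\langle\zeta,y_t\rangle}\big]=O(|\zeta|^{-\beta})\quad\text{as }|\zeta|\to\infty .
\]
\item[(iii)] If $\si\in\cac_b^\infty$, then the density of $y_t$ belongs to $\cac_b^\infty$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{LT} it is assumed that $H>(7+\sqrt{17})/16$, and that $\si(q_1)\si(q_2)^*$ is uniformly positive over all pairs $(q_1,q_2)$. Condition \eqref{eq:ell} is the case $q_1=q_2$. One point in that statement has to be corrected: it announces a $\cac^\infty$-density while asking for only four derivatives of $\si$. Read literally this is false, as we show in Remark \ref{rmk:counter}. The version in the body of that paper, \cite[Theorem 4.6]{LT}, assumes $\si\in\cac_b^\infty$, as we do in (iii). It also requires $\nu$ to have a density in a suitable $L^p$ space, which is not needed here.

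Our strategy is the following. Given a small $\ep>0$, we write $B=X+kZ$ on $[0,t]$. Here $k$ is an explicit function vanishing on $[0,t-\ep]$, and $Z$ is a Gaussian vector in $\R^d$, of size $\ep^H$ and independent of $X$. Outside an event whose probability is smaller than any power of $\ep$, the noise is small on all intervals of length $\ep$. The equation on $[t-\ep,t]$ is then solved by a single contraction, so that $y_t$ is a submersive function of $Z$ whose derivatives are bounded by \emph{deterministic} constants. Each integration by parts in $Z$ gains a factor $(|\zeta|\ep^H)^{-1}$ in the characteristic function, and it remains to take for $\ep$ a negative power of $|\zeta|$.

The solution is thus never differentiated with respect to the noise before time $t-\ep$. This removes the Fubini theorem for Young integrals, the equation for the Malliavin derivative, the moment bounds for linear delay equations (which cause the restriction on $H$ above) and the negative moments of the Malliavin matrix, all of which enter the proof in \cite{LT}. We use no result of that paper. Besides calculus in Banach spaces and Fourier inversion, we need only Young's inequality and two classical properties of fBm, recalled below.

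Several ingredients of the method come from earlier work. Fournier and Printems \cite{FP} bound characteristic functions by means of a final interval whose length depends on the frequency. They freeze the coefficient on that interval, which yields absolute continuity but only a limited rate of decay; see \cite{FZ} for an adaptation to fBm. Closest to our scheme is the work of De Marco \cite{DM} on Brownian equations with locally smooth coefficients, where an unlikely event is discarded and Malliavin's integration by parts is applied on the final interval. Conditioning on all but finitely many Gaussian directions is the classical stratification method \cite{DLS}. The use of the implicit function theorem to differentiate a Young equation follows \cite{NS,LT}, and our last step is the usual non-stationary phase argument \cite[Chapter VIII]{St}. What we add is the observation that, put together, these ideas reduce the whole theorem to one uniform contraction estimate.

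Section \ref{sec:young} introduces H\"older norms adapted to the scale $\ep$. Section \ref{sec:det} deals with the deterministic equation, and Theorem \ref{thm:main} is proved in Section \ref{sec:fbm}.

\section{Young integration at a given scale}\label{sec:young}

Since $\ga$ may be decreased, we can work throughout under the following assumption. The case $m=2$ corresponds to $\si\in\cac_b^4$.

\begin{hypothesis}\label{hyp}
We have $1/2<\ga<H<1$, the path $\xi$ is $\ga$-H\"older, and $\si$ satisfies \eqref{eq:ell} and belongs to $\cac_b^{m+2}$ for a fixed integer $m\ge2$.
\end{hypothesis}

In Sections \ref{sec:young} and \ref{sec:det}, a \emph{constant} is a positive number depending only on $\ga,m,n,d,\al,\si$ and the total mass $|\nu|$ of $\nu$. In particular it does not depend on the scale $\ep$. The letter $c$ denotes a constant which may change from line to line. Matrices and multilinear maps carry their operator norms.

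\subsection{H\"older norms}
For a compact interval $I$, let $\cac^\ga(I)$ be the space of $\ga$-H\"older paths on $I$ with values in a given finite dimensional space, and let $|f|_{\ga,I}$ be the usual H\"older seminorm. Given $\ep>0$, we set
\[
[f]_I=\sup_{\substack{r,s\in I\\0<s-r\le\ep}}\Big(\frac{\ep}{s-r}\Big)^{\ga}|f_s-f_r|,
\qquad
\|f\|_I=\sup_I|f|+[f]_I .
\]
The norm $\|\cdot\|_I$ makes $\cac^\ga(I)$ a Banach space, and
\begin{equation}\label{eq:norms}
[f]_I\le\ep^\ga|f|_{\ga,I},\qquad \|fg\|_I\le\|f\|_I\|g\|_I .
\end{equation}
Moreover $|f_s-f_r|\le[f]_I$ when $|s-r|\le\ep$, and $[f]_{I\cup J}\le[f]_I+[f]_J$ for adjacent intervals $I,J$. As $Ly$ is an integral of translates of $y$, we also have, for $0\le a\le b$,
\begin{equation}\label{eq:L}
[Ly]_{[a,b]}\le|\nu|\,[y]_{[-h,b]},\qquad
\|Ly\|_{[a,b]}\le|\nu|\,\|y\|_{[-h,b]} .
\end{equation}

The next lemma is standard. We include the proof because the uniformity in $\ep$ matters.

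\begin{lemma}\label{lem:comp}
The map $S:f\mapsto\si(f)$ is $m$ times continuously Fr\'echet differentiable on $(\cac^\ga(I),\|\cdot\|_I)$. For $0\le j\le m$, the norm of $D^jS(f)$ is at most $c\,(1+[f]_I)$.
\end{lemma}

\begin{proof}
For $j\le m+1$ the derivative $\si^{(j)}$ is bounded and Lipschitz, whence $\|\si^{(j)}(f)\|_I\le c\,(1+[f]_I)$. Let $\|g\|_I\le1$. By \eqref{eq:norms}, for $j\le m$ the path
\[
\si^{(j)}(f+g)-\si^{(j)}(f)=\int_0^1\si^{(j+1)}(f+\theta g)\,g\,d\theta
\]
has norm at most $c\,(1+[f]_I)\|g\|_I$. If $j<m$, we subtract $\si^{(j+1)}(f)g$ from both sides and apply this bound at order $j+1$ under the integral. This gives
\[
\|\si^{(j)}(f+g)-\si^{(j)}(f)-\si^{(j+1)}(f)g\|_I\le c\,(1+[f]_I)\|g\|_I^2 .
\]
Hence $S$ is of class $\cac^m$, with $D^jS(f)(g_1,\dots,g_j)=\si^{(j)}(f)(g_1,\dots,g_j)$. The bound follows from \eqref{eq:norms}.
\end{proof}

\subsection{Young's inequality}
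By Young's theorem \cite{Yo}, for $f,x\in\cac^\ga(I)$ and $r<s$ in $I$, the integral $\int_r^sf\,dx$ exists as a limit of Riemann sums, and
\begin{equation}\label{eq:young0}
\Big|\int_r^sf\,dx-f_r(x_s-x_r)\Big|\le c\,|f|_{\ga,[r,s]}\,|x|_{\ga,[r,s]}\,(s-r)^{2\ga}.
\end{equation}
When $s-r\le\ep$, the right hand side is at most $c\,[f]_I[x]_I((s-r)/\ep)^{2\ga}$. Therefore, on an interval $I=[a,b]$ of any length,
\begin{equation}\label{eq:young}
\Big[\int_a^\cdot f\,dx\Big]_I\le c\,\|f\|_I\,[x]_I .
\end{equation}

\section{The deterministic delay equation}\label{sec:det}

In this section the driving path is a fixed $\R^d$-valued $x\in\cac^\ga([0,T])$, and we study
\begin{equation}\label{eq:det}
y_s=\xi_0+\int_0^s\si(Ly)\,dx,\quad s\in[0,T],\qquad y=\xi\ \text{ on }[-h,0].
\end{equation}

\subsection{The equation on a short interval}\label{sec:short}
Let $I=[a,b]\subset[0,T]$ with $0<b-a\le\ep$. Consider a past $\rho\in\cac^\ga([-h,a])$ such that $[\rho]_{[-h,a]}\le1$, and extend it to $I$ by the constant value $\rho_a$. Let $\cac_0^\ga(I)$ be the Banach space of paths $u\in\cac^\ga(I)$ with $u_a=0$, normed by $[u]_I$, and extend its elements by zero to $[-h,a]$. Neither extension changes the seminorm $[\,\cdot\,]$, and $\|u\|_{[-h,b]}\le2[u]_I$.

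Only the increments of the driving path matter, so we take $x\in\cac_0^\ga(I)$ in this subsection. The path $\rho+u$ obeys the delay equation on $I$ exactly when $u=\Gamma(x,u)$, where
\[
\Gamma(x,u)=\int_a^\cdot\si(L\rho+Lu)\,dx\in\cac_0^\ga(I).
\]

\begin{lemma}\label{lem:step}
There is a constant $\delta$ such that, whenever $[x]_I<\delta$, the map $\Gamma(x,\cdot)$ has a unique fixed point $U(x)$ in the ball $\{[u]_I\le1\}$. The map $U$ is of class $\cac^m$ on $\{[x]_I<\delta\}$, its derivatives of orders $1,\dots,m$ are bounded by a constant, and
\begin{equation}\label{eq:DU0}
DU(0)g=\int_a^\cdot\si(L\rho)\,dg .
\end{equation}
\end{lemma}

\begin{proof}
The map $\Gamma$ is composed of the affine map $u\mapsto L\rho+Lu$, the map $S$ and the bilinear Young integral. By \eqref{eq:L}, Lemma \ref{lem:comp} and \eqref{eq:young}, it is of class $\cac^m$. On the set $\{[x]_I\le1,\,[u]_I\le1\}$ we have $[L\rho+Lu]_I\le2|\nu|$. The same three estimates thus bound the derivatives of $\Gamma$ up to order $m$ by a constant on this set, and give
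\[
[\Gamma(x,u)]_I+\|D_u\Gamma(x,u)\|\le c\,[x]_I .
\]
Choose $\delta\le1$ with $c\delta\le1/2$. For $[x]_I<\delta$, the map $\Gamma(x,\cdot)$ is a contraction of the closed unit ball, and its fixed point satisfies $[U(x)]_I\le1/2$. Furthermore $\id-D_u\Gamma$ has an inverse of norm at most $2$ at $(x,U(x))$. By the implicit function theorem, $U$ is of class $\cac^m$ and
\[
(\id-D_u\Gamma)\,DU=D_x\Gamma .
\]
More generally, differentiating $U(x)=\Gamma(x,U(x))$ $j$ times expresses $(\id-D_u\Gamma)D^jU$ as a finite sum of compositions of derivatives of $\Gamma$ of order at most $j$ with derivatives of $U$ of order less than $j$. The bounds on $D^jU$ follow by induction. Finally, at $x=0$ we have $U=0$ and $D_u\Gamma=0$, so that $DU(0)g=\Gamma(g,0)$. This is \eqref{eq:DU0}.
\end{proof}

\subsection{Existence and uniqueness}
The same lemma solves the equation globally.

\begin{proposition}\label{prop:exist}
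Equation \eqref{eq:det} has a unique solution $y(x)\in\cac^\ga([-h,T])$, whose restriction to $[-h,b]$ depends only on $\xi$ and $x|_{[0,b]}$, for each $b\in[0,T]$. Moreover, there are constants $\eta_0<\delta$ and $c_0$ such that, for all $\ep>0$ and $\eta\in(0,\eta_0]$,
\begin{equation}\label{eq:apriori}
[\xi]_{[-h,0]}\le\eta\ \text{ and }\ [x]_{[0,b]}\le\eta
\quad\Longrightarrow\quad [y]_{[-h,b]}\le c_0\eta\le1 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: A priori bound.}
Let $y$ be any $\ga$-H\"older solution on $[-h,b]$, and assume the left hand side of \eqref{eq:apriori}. By \eqref{eq:young}, Lemma \ref{lem:comp} and \eqref{eq:L}, there is a constant $c_1$ such that
\[
[y]_{[-h,b]}\le\eta+c_1\eta\,\big(1+[y]_{[-h,b]}\big).
\]
Set $c_0=2(1+c_1)$ and $\eta_0=\min(1/c_0,\delta/2)$. For $\eta\le\eta_0$ we have $c_1\eta\le1/2$, and \eqref{eq:apriori} follows.

\smallskip
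\noindent\textit{Step 2: Construction.}
By \eqref{eq:norms}, we may choose $\ep$ so that $[\xi]_{[-h,0]}$ and $[x]_{[0,T]}$ are at most $\eta_0$. Suppose that the equation has a unique solution $\rho$ on $[-h,a]$, as is the case for $a=0$, and let $a<b\le\min(a+\ep,T)$. Step 1 gives $[\rho]_{[-h,a]}\le1$, so Lemma \ref{lem:step} applies and
\begin{equation}\label{eq:glue}
y=\rho+U(x-x_a)
\end{equation}
is a solution on $[-h,b]$. Any solution on $[-h,b]$ has the form $\rho+u$, where $u$ is a fixed point of $\Gamma(x-x_a,\cdot)$, and $[u]_{[a,b]}\le1$ by Step 1. It therefore coincides with \eqref{eq:glue}. After finitely many steps we obtain existence and uniqueness on $[-h,b]$ for every $b\le T$, which also proves the claim about restrictions.
\end{proof}

\begin{remark}\label{rmk:meas}
The value $y_s(x)$ is obtained from limits of Picard iterates and of Riemann sums, so it is measurable for the $\si$-field generated by the coordinates of $x$. If $x$ is $\ka$-H\"older for some $\ka\in(1/2,1)$, then so is $y(x)$ on $[0,T]$, by \eqref{eq:young0}. It is the only such solution, by Proposition \ref{prop:exist} applied with the exponent $\min(\ka,\ga)$.
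\end{remark}

\subsection{Differentiability along a final perturbation}
Fix $t\in(0,T]$. For $\ep\in(0,t]$, put $a=t-\ep$, $I=[a,t]$ and
\begin{equation}\label{eq:k}
k_s=\Big(\frac{(s-a)_+}{\ep}\Big)^{H+1/2},\qquad s\in[0,t].
\end{equation}
Then $k$ vanishes on $[0,a]$, $dk$ is a probability measure on $I$, and $[k]_{[0,t]}\le2$. For $x\in\cac^\ga([0,t])$, define
\[
F_x:\R^d\to\R^n,\qquad F_x(z)=y_t(x+kz).
\]

\begin{proposition}\label{prop:F}
There is a constant $\eta$ such that, if $[\xi]_{[-h,0]}\le\eta$ and $[x]_{[0,t]}\le\eta$, the following holds on the ball $\{|z|<\eta\}$.
\begin{itemize}
\item[(1)] $F_x$ is of class $\cac^m$, and $|D^jF_x|\le c$ for $1\le j\le m$.
\item[(2)] For each unit vector $\ell\in\R^n$ there is a unit vector $v\in\R^d$, not depending on $z$, such that $\langle\ell,DF_x(z)v\rangle\ge\al/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta\le\eta_0/3$ and $|z|<\eta$, so that $[x+kz]_{[0,t]}\le3\eta\le\eta_0$. As $k$ vanishes on $[0,a]$, the restriction $\rho$ of $y(x+kz)$ to $[-h,a]$ does not depend on $z$, and $[\rho]_{[-h,a]}\le c_0\eta\le1$ by \eqref{eq:apriori}. Formula \eqref{eq:glue} reads
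\[
F_x(z)=\rho_a+U(x-x_a+kz)_t .
\]
Since $[kz]_I\le2|z|$, and $|u_t|\le[u]_I$ for $u\in\cac_0^\ga(I)$, Lemma \ref{lem:step} gives (1).

Set $A=\si((L\rho)_a)$. By \eqref{eq:DU0} and the bound on $D^2U$,
\[
\Big|DF_x(z)-\int_a^t\si(L\rho)\,dk\Big|\le c\,[x+kz]_I\le c\eta .
\]
By \eqref{eq:L} we also have $|\si((L\rho)_s)-A|\le c\,[\rho]_{[-h,a]}\le c\eta$ for $s\in I$. Since $dk$ is a probability measure, $|DF_x(z)-A|\le c\eta$. We fix $\eta$ so small that this is at most $\al/2$. Now $|A^*\ell|\ge\al$ by \eqref{eq:ell}, and the vector $v=A^*\ell/|A^*\ell|$ satisfies
\[
\langle\ell,DF_x(z)v\rangle\ge|A^*\ell|-\al/2\ge\al/2. \qedhere
\]
\end{proof}

\section{The equation driven by a fractional Brownian motion}\label{sec:fbm}

We now take $x=B$. In this section, $C$ and $C_p$ may also depend on $H$, $T$, $t$ and $\xi$ (and $C_p$ on $p$), but never on $\ep$, on the frequency $\zeta$ or on the driving path.

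\subsection{Preliminaries on fractional Brownian motion}
We use two classical facts. First, $E|B_s-B_r|^p=C_p|s-r|^{Hp}$, so by Kolmogorov's criterion $|B|_{\ka,[0,T]}$ has moments of all orders for every $\ka<H$. Together with Proposition \ref{prop:exist} and Remark \ref{rmk:meas}, this proves the existence and uniqueness part of Theorem \ref{thm:main}, with $y=y(B)$.

Second, by \cite{MV}, there is $c_H>0$ such that an fBm can be realized as
\begin{equation}\label{eq:MV}
B_s=c_H\int_\R\Big((s-r)_+^{H-1/2}-(-r)_+^{H-1/2}\Big)\,dW_r,
\end{equation}
where $W$ is a two-sided $d$-dimensional Brownian motion. The law of $y_t$ depends only on that of $B$, so we may assume \eqref{eq:MV}. For $\ep\in(0,t]$, with $a=t-\ep$ and $k$ as in \eqref{eq:k}, set
\[
\tau=\frac{c_H\,\ep^H}{H+1/2},\qquad
Z=\tau\,\frac{W_t-W_a}{\sqrt\ep},\qquad
X_s=B_s-k_sZ,\quad s\in[0,t].
\]
The vector $Z$ is centered Gaussian with covariance $\tau^2\id_{\R^d}$. We call $g_\tau$ its density.

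\begin{lemma}\label{lem:gauss}
The process $X$ is independent of $Z$, and for every $p\ge1$,
\[
E\big[([X]_{[0,t]}+|Z|)^p\big]\le C_p\,\ep^{\ga p}.
\]
\end{lemma}

\begin{proof}
Since $a\ge0$, formula \eqref{eq:MV} gives, for $s\in[0,t]$,
\[
E[B_sZ^*]=\frac{c_H\tau}{\sqrt\ep}\int_a^t(s-r)_+^{H-1/2}\,dr\;\id_{\R^d}=\tau^2k_s\,\id_{\R^d}.
\]
Thus $X$ and $Z$ are uncorrelated. Being jointly Gaussian, they are independent. The moment bound follows from $[X]_{[0,t]}\le\ep^\ga|B|_{\ga,[0,T]}+2|Z|$ and $\tau\le C\ep^\ga$.
\end{proof}

Let $\eta$ be the constant of Proposition \ref{prop:F}, and choose $\ep_0\in(0,\min(t,1)]$ such that $\ep_0^\ga|\xi|_{\ga,[-h,0]}\le\eta$. For $\ep\le\ep_0$, that proposition applies to every $x$ with $[x]_{[0,t]}\le\eta$. Fix a smooth function $\chi:\R^d\to[0,1]$, compactly supported in $\{|z|<\eta\}$ and equal to $1$ on $\{|z|\le\eta/2\}$, and put $w=\chi g_\tau$. The following lemma reduces the study of $y_t$ to that of integrals over $\R^d$.

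\begin{lemma}\label{lem:reduce}
For $\ep\le\ep_0$, $p\ge1$ and any Borel function $\vp:\R^n\to\mathbb C$ with $|\vp|\le1$,
\begin{equation}\label{eq:reduce}
|E[\vp(y_t)]|\le C_p\,\ep^{\ga p}+\sup_{[x]_{[0,t]}\le\eta}\Big|\int_{\R^d}\vp(F_x(z))\,w(z)\,dz\Big| .
\end{equation}
\end{lemma}

\begin{proof}
The random variable $\Theta=\1_{\{[X]_{[0,t]}\le\eta\}}\,\chi(Z)$ takes values in $[0,1]$, and equals $1$ when $[X]_{[0,t]}+|Z|\le\eta/2$. Hence $E[1-\Theta]\le C_p\ep^{\ga p}$, by Lemma \ref{lem:gauss} and Markov's inequality. On the other hand $y_t=F_X(Z)$, so by independence
\[
E[\vp(y_t)\Theta]=E\Big[\1_{\{[X]_{[0,t]}\le\eta\}}\int_{\R^d}\vp(F_X(z))\,w(z)\,dz\Big].\qedhere
\]
\end{proof}

\subsection{Existence of the density}
This part uses only the case $m=2$ of Hypothesis~\ref{hyp}.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $N\subset\R^n$ be a Borel set of Lebesgue measure zero, let $\ep\le\ep_0$ and let $[x]_{[0,t]}\le\eta$. By Proposition \ref{prop:F} (2), the matrix $DF_x(z)$ is onto whenever $|z|<\eta$. Near such a point, $F_x$ is a linear projection in suitable $\cac^1$ coordinates. Consequently $F_x^{-1}(N)\cap\{|z|<\eta\}$ is a null set, and the integrals in \eqref{eq:reduce} vanish for $\vp=\1_N$. We get $P(y_t\in N)\le C\ep^\ga$, and we let $\ep$ tend to $0$.
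\end{proof}

\subsection{Smoothness of the density}
We finally apply \eqref{eq:reduce} to complex exponentials.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and (iii)]
Write $\zeta=\la\ell$, with $\la>0$ and $|\ell|=1$.

\smallskip
\noindent\textit{Step 1: Integration by parts.}
Let $\ep\le\ep_0$ and $[x]_{[0,t]}\le\eta$, and take $v$ as in Proposition \ref{prop:F}. On the ball $\{|z|<\eta\}$, set $\phi=\langle\ell,F_x\rangle$ and $\psi=\partial_v\phi$. Then $\psi\ge\al/2$, and $\psi$ is of class $\cac^{m-1}$ with derivatives bounded by $c$. Put $Rf=\partial_v(f/\psi)$. Since $e^{i\la\phi}=(i\la\psi)^{-1}\partial_ve^{i\la\phi}$ and $w$ has compact support in the ball, $m-1$ integrations by parts give
\[
\int e^{i\la\phi}\,w\,dz=\Big(\frac i\la\Big)^{m-1}\int e^{i\la\phi}\,R^{m-1}w\,dz .
\]
The function $R^{m-1}w$ is a linear combination of $w,\partial_vw,\dots,\partial_v^{m-1}w$. Its coefficients are universal polynomials in $1/\psi,\partial_v\psi,\dots,\partial_v^{m-1}\psi$, hence are bounded by $c$. By scaling, $\|\partial_v^jg_\tau\|_{L^1}\le C\tau^{-j}$, so that $\|\partial_v^jw\|_{L^1}\le C\ep^{-Hj}$ for $j\le m-1$. Therefore
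\[
\Big|\int e^{i\langle\zeta,F_x(z)\rangle}\,w(z)\,dz\Big|\le C\,(\la\ep^H)^{-(m-1)},
\]
uniformly in $x$ and $\ell$.

\smallskip
\noindent\textit{Step 2: Choice of the scale.}
Lemma \ref{lem:reduce} now yields, for all $\ep\le\ep_0$ and $p\ge1$,
\[
\big|E\big[e^{i\langle\zeta,y_t\rangle}\big]\big|\le C_p\,\ep^{\ga p}+C\,(\la\ep^H)^{-(m-1)} .
\]
Given $\beta<m-1$, choose $\vartheta>0$ such that $(m-1)(1-\vartheta H)\ge\beta$, and then $p\ge1$ such that $\vartheta\ga p\ge\beta$. For large $\la$ we may take $\ep=\la^{-\vartheta}$, and both terms are $O(\la^{-\beta})$. This proves (ii).

If $\si\in\cac_b^\infty$, then (ii) holds for every $m$, so the characteristic function of $y_t$ decays faster than any power of $|\zeta|$. By Fourier inversion, $y_t$ has a density which is bounded together with its derivatives of all orders. This proves (iii).
\end{proof}

\begin{remark}\label{rmk:counter}
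Four derivatives of $\si$ do not suffice for a $\cac^\infty$-density, whatever the value of $H$. Take $n=d=1$ and $\xi=0$, let $\nu$ be the Dirac mass at $0$, and set
\[
\si(q)=1+|\sin q|^5 .
\]
Then $\si\in\cac_b^4$ and $\si(q_1)\si(q_2)\ge1$ for all $q_1,q_2$. The function $G(q)=\int_0^qdr/\si(r)$ is an increasing diffeomorphism of $\R$, and the chain rule for Young integrals shows that $y_s=G^{-1}(B_s)$ solves \eqref{eq:main}. Hence
\[
P(y_t\le q)=\Phi\big(t^{-H}G(q)\big),
\]
where $\Phi$ is the standard normal distribution function. If $y_t$ had a $\cac^\infty$-density, then $G$ would be smooth, and so would $\si=1/G'$. But $\si$ has no fifth derivative at $0$.
\end{remark}

\end{document}
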